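\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Greedy Matching in Dynamic Imbalanced Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a theorem of Ashlagi, Nikzad and Strack: in a large exchange market where hard-to-match agents outnumber easy-to-match agents, greedy matching is asymptotically optimal for both types, while batching and patient matching are not. We prove it without analyzing the two-dimensional Markov chain of the market. By letting each easy-to-match agent pass a token to her partner, we bound the number of waiting hard-to-match agents from below by a difference of two Poisson variables. The rest is counting. The proof also shows that greedy matching is within an explicit, exponentially small error of the optimum at every market size.
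\end{abstract}

\section{Introduction}

We ask why a large exchange market gains nothing from delaying its matches. A kidney exchange that waits has more pairs to choose from, but its patients spend longer on dialysis and some drop out. \citet{ANS18}, henceforth ANS, show that this tension disappears when most agents are hard to match. Matching on arrival then gives every type of agent, in the limit, both the highest chance of a match and the shortest wait. This article gives a short and self-contained proof of their theorem.

We start with the \emph{greedy policy}. All that has to be shown is that many hard-to-match agents are waiting when an easy-to-match agent arrives. This is the difficult step in ANS, because the numbers of waiting agents of the two types form a two-dimensional Markov chain. They cap the size of the pool, couple the chain with two one-dimensional chains, and apply Lyapunov estimates to the embedded jump chains.

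We count the hard-to-match agents who are \emph{missing} from the pool instead. Each of them was removed by an easy-to-match agent, and we record this by passing a token from one to the other. The number of tokens turns out to be exactly Poisson, whatever the compatibilities and the tie-breaking rule. One application of the Cauchy--Schwarz inequality then finishes the analysis.

Next, we turn to the \emph{patient} and \emph{batching} policies. ANS treat them through further auxiliary processes. We show that a few lines of counting rule out each one. The complete proof of the theorem is Appendix~\ref{app:main}.

Finally, we recover the limiting match rates and the limiting distributions of waiting and matching times that ANS obtain for the greedy and patient policies. The theorem does not depend on these additional results.

\subsection{Related literature}

Earlier work bears on this article in two ways: through the model and through the methods.

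The model, the theorem and the limiting values are those of ANS.\footnote{A revised version appeared as \citet{ANS23}. Our statement numbers and our description of their proof refer to the 2018 preprint.} They build on \citet{Unver}, \citet{Anderson} and \citet{ABJM}, who study waiting times in markets without departures, and on \citet{ALO}, who introduce the patient policy. For a bipartite market with departures, \citet{KZ} obtain concentration of the two pool sizes from balance equations. \citet{HWX} use drift estimates to show that a longest-queue policy is nearly optimal when compatibility is determined by type.

Several of our ingredients are known. The link between pool size, waiting time and departures (Lemma~\ref{lem:little}) is a form of Little's law, used by \citet{ALO} and by ANS. The batching bound for easy-to-match agents is the calculation of ANS. Letting an agent's departure clock run on after she is matched appears in \citet{Collina}. Our token argument is a relative of the classical observation that a many-server queue with equal service and abandonment rates is an $M/M/\infty$ queue. Quadratic drift bounds like the one in Appendix~\ref{app:patient} are standard, and ANS use one for the greedy policy. What we add is the token comparison (Lemma~\ref{lem:token}) and the counting inequality for patient matching (Proposition~\ref{prop:patient}). We have not found either in earlier work.

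\section{Dynamic matching}

\subsection{Model}

The market starts empty. Easy-to-match (E) and hard-to-match (H) agents arrive in independent Poisson streams with rates $m_E=m$ and $m_H=(1+\lambda)m$, where $\lambda>0$. An E agent and an H agent are compatible with probability $p\in(0,1]$, and two E agents with probability $p'\in[0,1]$, independently across pairs. Two H agents are never compatible.

Each agent has an independent exponential \emph{clock} with mean $d$, started when she arrives. If it rings while she is in the market, she becomes \emph{critical}. She can still be matched at that instant, and otherwise leaves unmatched.

\paragraph{Matching policies.}
A policy decides at each time which disjoint compatible pairs to match and remove. It may randomize and may use the entire history, including who is critical now. It cannot foresee arrivals or the ringing of clocks.

\begin{definition}[Greedy, batching, patient]
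To \emph{search} for an agent is to match her with a uniformly chosen compatible H agent in the market or, failing that, with a uniformly chosen compatible E agent, if there is one. The \emph{greedy} policy searches for each agent when she arrives. The \emph{patient} policy searches for each agent when she becomes critical. The \emph{batching} policy with period $T>0$ matches only at times $T,2T,\dots$, when it selects a largest matching, favoring H agents.
\end{definition}

\paragraph{Measures for performance.}
The \emph{match rate} $q_\Theta$ of type $\Theta\in\{E,H\}$ is the long-run fraction of that type who are matched. The \emph{expected waiting time} $w_\Theta$ is their average time in the market, matched or not. Formally, take the expected number of type-$\Theta$ agents matched during $[0,t]$, or the expected total time they spend in the market during $[0,t]$, divide by $m_\Theta t$, and let $t\to\infty$. Other long-run fractions are defined in the same way.\footnote{The greedy and patient markets regenerate whenever the clocks of all past arrivals have rung, so for them these limits exist and are the steady-state values. If a policy has no limits, take any sequence of horizons along which the ratios converge. Our bounds hold for every such sequence.} The \emph{matching time} is the waiting time conditional on being matched.

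\begin{definition}[Asymptotic optimality]
A policy is \emph{asymptotically optimal} if for each $\epsilon>0$ the following holds for all large enough $m$: no other policy raises the match rate of either type, or lowers the expected waiting time of either type, by more than $\epsilon$.
\end{definition}

\subsection{Results}

The main result is Theorem~1 of ANS.

\begin{theorem}\label{thm:main}
Greedy matching is asymptotically optimal. Patient matching is not, and neither is batching with any fixed period $T>0$.
\end{theorem}

We also recover the limits in their Propositions 3(i), 3(iii), 5 and 6.

\begin{proposition}\label{prop:limits}
Let $m\to\infty$. Under both the greedy and the patient policy, $q_H\to\frac1{1+\lambda}$, $q_E\to1$ and $w_E\to0$, and the waiting and matching times of E agents tend to $0$ in distribution. Moreover:
\begin{enumerate}
\item[(i)] Under the greedy policy $w_H\to\frac{\lambda d}{1+\lambda}$, and the waiting and matching times of H agents converge in distribution to an exponential variable with this mean.
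\item[(ii)] Under the patient policy $w_H\to d$, and the waiting and matching times of H agents converge in distribution to an exponential variable with mean $d$.
\end{enumerate}
\end{proposition}

\subsection{Discussion of results}

Theorem~\ref{thm:main} follows from four bounds, each valid for every $m$. The first is the benchmark. There are too few E agents to match all H agents, and an agent who is never matched waits until her clock rings.

\begin{proposition}[Any policy]\label{prop:any}
Every policy satisfies $q_H\le\frac1{1+\lambda}$ and $w_H\ge\frac{\lambda d}{1+\lambda}$.
\end{proposition}

\subsubsection{Greedy matching policy}

\begin{proposition}[Greedy]\label{prop:greedy}
Let $\theta=\min\{p,\lambda/2\}$ and $\epsilon_m=e^{-\lambda\theta md/8}$. The greedy policy satisfies
\[
q_E\ge1-\epsilon_m,\qquad q_H\ge\frac{1-\epsilon_m}{1+\lambda},\qquad
w_E\le d\epsilon_m,\qquad w_H\le\frac{(\lambda+\epsilon_m)d}{1+\lambda}.
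\]
\end{proposition}

For intuition, recall that without any matching about $(1+\lambda)md$ H agents would be waiting. Each E agent removes at most one of them, and that one would have left after a further time $d$ on average anyway. So at most about $md$ are missing at any moment, and about $\lambda md$ remain. An arriving E agent is very likely to be compatible with one of these.

\subsubsection{Patient matching policy}

\begin{proposition}[Patient]\label{prop:patient}
The patient policy satisfies $(1+\lambda)w_H+w_E\ge(1+\lambda)d$.
\end{proposition}

Under this policy an H agent leaves early only if some E agent has waited until her own clock rang, so the two types cannot both have short waits. Under the greedy policy the same weighted sum tends to $\lambda d$.

\subsubsection{Batching policy}

\begin{proposition}[Batching]\label{prop:batching}
Let $\beta=\frac{1-e^{-T/d}}{T/d}$, so that $\beta<1$. Batching with period $T$ satisfies
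\[
q_E\le\beta,\qquad q_H\le\frac{\beta}{1+\lambda},\qquad w_\Theta\ge d(1-q_\Theta)\quad\text{for }\Theta\in\{E,H\}.
\]
\end{proposition}

These are the bounds on match rates and waiting times in Proposition 3(ii) of ANS. They reflect the risk of becoming critical before one's first batch. As $T\to0$ we have $\beta\to1$, and the bounds approach the greedy limits.

\section{Final comments}

The proof shows somewhat more than the theorem states. Proposition~\ref{prop:greedy} holds for any rule for choosing among compatible H agents, and its error does not depend on $p'$. It also lets $p$ shrink with the market, as long as $pm\to\infty$. ANS sketch an exponential rate of convergence in their Section 3.4, and Proposition~\ref{prop:greedy} proves one.

The token argument uses the model's assumption that all clocks are exponential with a common mean. ANS also state lower bounds on \emph{matching} times under batching and under arbitrary policies. These do not enter the definition of asymptotic optimality, and we do not treat them.

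\appendix
\section*{Appendixes}

Throughout we choose the unit of time so that $d=1$. This replaces $m$ by $md$ and $T$ by $T/d$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Preliminaries}

We let every clock run until it rings, even if its owner has been matched. Given the history, each clock that is still running rings at rate $1$, whatever the policy. We use two textbook facts.
\begin{itemize}
\item The expected number of events of a given kind in $[0,t]$ is the expected integral of their rate.
\item Suppose a population starts empty and, given the history, gains one member at rate $\mu$ and loses one at a rate equal to its size. Then its size at time $t$ is Poisson with mean $\mu(1-e^{-t})$. This is the $M/M/\infty$ queue.
\end{itemize}
In particular, the expected number of type-$\Theta$ agents waiting at any time is at most $m_\Theta$. The agents left at the end of a horizon therefore do not affect long-run fractions.

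Let $c_\Theta$ be the fraction of type-$\Theta$ agents who become critical, including any who are matched at that instant.

\begin{lemma}\label{lem:little}
Under any policy $w_\Theta=c_\Theta\ge1-q_\Theta$. Under the greedy policy equality holds.
\end{lemma}

\begin{proof}
If $N_s$ agents of type $\Theta$ are waiting at time $s$, they become critical at total rate $N_s$. The expected number who become critical in $[0,t]$ is thus $\E\int_0^tN_s\,ds$, which is the expected total waiting time. Dividing by $m_\Theta t$ gives $w_\Theta=c_\Theta$. Every agent who leaves unmatched has become critical. Under the greedy policy the converse holds too, since almost surely no clock rings at an arrival time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
Distinct matched H agents have distinct E partners, so
\begin{equation}\label{eq:supply}
(1+\lambda)q_H\le q_E\le1.
\end{equation}
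Lemma~\ref{lem:little} then gives $w_H\ge1-q_H\ge\lambda/(1+\lambda)$.
\end{proof}

\subsection{Analysis of greedy matching}

Let $X_t$ be the number of H agents waiting at time $t$, and let $\mu_t=m(1-e^{-t})$.

\begin{lemma}\label{lem:token}
Under the greedy policy $X_t\ge A_t-B_t$, where $A_t$ and $B_t$ are (possibly dependent) Poisson variables with means $(1+\lambda)\mu_t$ and $\mu_t$.
\end{lemma}

\begin{proof}
Give every E agent a token when she arrives. If she is matched with an H agent, she hands it to that partner. Otherwise she keeps it. A token is destroyed when the clock of its current holder rings, whether or not the holder is still in the market.

Let $B_t$ be the number of tokens at time $t$. Let $A_t$ be the number of H agents, matched or not, whose clocks are running. Each agent counted by $A_t$ is either waiting or holds a token, so $A_t\le X_t+B_t$.

Tokens are created at rate $m$, and handing one over does not change their number. They are held by distinct agents whose clocks are running, so they are destroyed one at a time at rate $B_t$. Hence $B_t$ is an $M/M/\infty$ queue with arrival rate $m$. Likewise, $A_t$ is one with arrival rate $(1+\lambda)m$.
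\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:greedy}]
An E agent arriving at time $t$ is matched at once with an H agent, except with probability $\E(1-p)^{X_t}$. Since $\theta\le p$, we have $1-p\le(1+\theta)^{-1/2}$. A Poisson variable $N$ with mean $\mu$ has $\E z^N=e^{\mu(z-1)}$. By Lemma~\ref{lem:token} and the Cauchy--Schwarz inequality,
\begin{align}
\E(1-p)^{X_t}\le\E(1+\theta)^{(B_t-A_t)/2}
&\le\Big(\E(1+\theta)^{B_t}\cdot\E(1+\theta)^{-A_t}\Big)^{1/2}\nonumber\\
&=\exp\Big(-\frac{\mu_t\,\theta(\lambda-\theta)}{2(1+\theta)}\Big)\le e^{-\lambda\theta\mu_t/8}.\label{eq:miss}
\end{align}
The last step uses $\lambda-\theta\ge\lambda/2$ and $1+\theta\le2$. As $\mu_t\to m$, a fraction at least $1-\epsilon_m$ of E agents are matched with H agents. Thus $q_E\ge1-\epsilon_m$ and $(1+\lambda)q_H\ge1-\epsilon_m$. The bounds on waiting times follow from $w_\Theta=1-q_\Theta$ (Lemma~\ref{lem:little}).
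\end{proof}

\subsection{Analysis of patient matching and batching}

\begin{proof}[Proof of Proposition \ref{prop:patient}]
Every patient match includes a critical agent. An H agent who leaves before becoming critical is therefore matched with a critical E agent. Hence $(1+\lambda)(1-c_H)\le c_E$, and Lemma~\ref{lem:little} turns this into the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:batching}]
An E agent who arrives $u$ time units before a batch can be matched only if her clock runs that long, which has probability $e^{-u}$. So $q_E\le\frac1T\int_0^Te^{-u}\,du=\beta$. The other bounds follow from \eqref{eq:supply} and Lemma~\ref{lem:little}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every policy satisfies $q_E\le1$, $w_E\ge0$ and Proposition~\ref{prop:any}. By Proposition~\ref{prop:greedy}, no policy improves on greedy matching by more than $\epsilon_m$ in any of the four measures. Since $\epsilon_m\to0$, greedy matching is asymptotically optimal.

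Switching from batching to greedy matching raises $q_E$ by at least $1-\beta-\epsilon_m$. Switching from patient to greedy matching lowers $(1+\lambda)w_H+w_E$ from at least $1+\lambda$ to at most $\lambda+2\epsilon_m$. It therefore lowers the waiting time of some type by at least $(1-2\epsilon_m)/(2+\lambda)$. Both gains have positive limits, so neither policy is asymptotically optimal.
\end{proof}

\section{Proof of Proposition \ref{prop:limits}}

Write $a=(1+\lambda)m$ and $r=1-p$, with $r^0=1$. Let $X_t$ and $Y_t$ be the numbers of waiting H and E agents. For a process $Z$, write $\avg{Z}=\lim_{t\to\infty}\frac1t\int_0^t\E Z_s\,ds$. Thus $\avg X=aw_H$ and $\avg Y=mw_E$.

\subsection{Match rates and expected waiting times}\label{app:patient}

For the greedy policy the limits follow from Propositions~\ref{prop:any} and~\ref{prop:greedy}. For the patient policy we need one more estimate.

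\begin{lemma}\label{lem:drift}
Under the patient policy $w_E\le\dfrac{(1+2/p)(2+\lambda)}{2\lambda m}$.
\end{lemma}

\begin{proof}
Reveal whether two agents are compatible only when one of them becomes critical. She then leaves, so no pair of waiting agents has been examined, and $(X_t,Y_t)$ is a Markov chain. Consider a state $(x,y)$ and put $n=x+y$. The first coordinate rises by one at rate $a$, and falls by one at rate $x+y(1-r^x)=n-yr^x$. The second rises by one at rate $m$, and falls by one or two at rate $y+x(1-r^y)=n-xr^y$. The generator $L$ therefore satisfies
\begin{align*}
L(x-a)^2&\le2(x-a)(a-n)+2y\cdot xr^x+a+n,\\
Ly^2&\le2y(m-n)+2x\cdot yr^y+m+n.
\end{align*}
Add these, using $m=a-\lambda m$ and $kr^k\le r+\dots+r^k\le\frac1p-1$. For $V=(x-a)^2+y^2$ we get
\[
LV\le-2(n-a)^2-2\lambda my+\frac{2n}p+a+m.
\]
Dynkin's formula applies, because the state is bounded by the Poisson number of arrivals. Since $V\ge0$ and $\E(X_s+Y_s)\le a+m$, it gives
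\[
0\le a^2-2\lambda m\int_0^t\E Y_s\,ds+t\Big(1+\frac2p\Big)(a+m).
\]
Divide by $t$, let $t\to\infty$, and substitute $\avg Y=mw_E$.
\end{proof}

Thus $c_E=w_E\to0$. An E agent who is not matched with an H agent either becomes critical or is matched with a critical E agent. Such agents make up a fraction at most $2c_E$. Together with \eqref{eq:supply}, this gives $1-2c_E\le(1+\lambda)q_H\le q_E\le1$, so $q_H\to1/(1+\lambda)$ and $q_E\to1$. Finally, $w_H=c_H\le1$ and Proposition~\ref{prop:patient} give $w_H\to1$.

\subsection{Distribution of waiting time}

Under both policies $w_E\to0$ and $q_E\to1$. By Markov's inequality, the waiting and matching times of E agents tend to $0$ in distribution.

For H agents and $u\ge0$, let $G(u)$ be the fraction who wait longer than $u$. Let $G^*(u)$ be the fraction who wait longer than $u$ and are matched. The tails of the waiting and matching times are then $G(u)$ and $G^*(u)/q_H$. Let $X^u_t$ count the waiting H agents who arrived more than $u$ time units ago.

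\paragraph{Greedy policy.}
By symmetry, each waiting H agent is matched at rate $\rho=m(1-r^X)/X$, where we set $\rho=0$ if $X=0$. Put $F(u)=\int_u^\infty G(v)\,dv$, the mean time an H agent spends in the market beyond age $u$. Counting waiting time, matches and departures beyond that age gives
\begin{equation}\label{eq:flows}
\avg{X^u}=aF(u),\qquad\avg{\rho X^u}=aG^*(u),\qquad\avg{(1+\rho)X^u}=aG(u).
\end{equation}

We claim that $\rho$ may be replaced by $1/\lambda$. Lemma~\ref{lem:token} gives $(\lambda m-X)^+\le|A-a|+|B-m|$, so $\avg{(\lambda m-X)^+}=O(\sqrt m)$. Also $\avg X=aw_H=\lambda m+o(m)$. Hence $\avg{|X-\lambda m|}=o(m)$. Since $X^u\le X$, we have
\[
|\rho-1/\lambda|\,X^u\le mr^X+|X-\lambda m|/\lambda,
\]
and by \eqref{eq:miss} the right side has average $o(m)$.

With $\kappa=1+1/\lambda$, the identities \eqref{eq:flows} now give, uniformly in $u$,
\[
G^*(u)=F(u)/\lambda+o(1),\qquad G(u)=\kappa F(u)+o(1).
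\]
As $F'=-G$ almost everywhere and $F(0)=w_H\to1/\kappa$, integrating $(e^{\kappa u}F)'$ yields $F(u)\to e^{-\kappa u}/\kappa$. Therefore both $G(u)$ and $G^*(u)/q_H$ tend to $e^{-\kappa u}$.

\paragraph{Patient policy.}
Since $c_H\to1$, all but a vanishing fraction of H agents wait exactly until their clocks ring. So $G(u)\to e^{-u}$.

Let $A^u_t$ count the H agents, matched or not, who arrived more than $u$ time units ago and whose clocks are running. It is Poisson, with mean tending to $ae^{-u}$ as $t\to\infty$. We have $0\le A^u-X^u\le A^0-X$ and $\avg{A^0-X}=a(1-w_H)=o(m)$. Hence $\avg{|X^u-ae^{-u}|}=o(m)$ for each $u\ge0$, and so $\avg{|X^u-e^{-u}X|}=o(m)$.

A critical H agent is matched with probability $1-r^Y$, whatever her age. The H agents matched earlier form a fraction $1-c_H=o(1)$. Thus
\[
aG^*(u)=\avg{X^u(1-r^Y)}+o(m)=e^{-u}\avg{X(1-r^Y)}+o(m)=e^{-u}aq_H+o(m).
\]
So $G^*(u)/q_H\to e^{-u}$, which completes the proof of Proposition~\ref{prop:limits}.\qed

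\begin{thebibliography}{9}

\bibitem[Akbarpour et~al.(2020)]{ALO}
M.~Akbarpour, S.~Li and S.~Oveis Gharan (2020).
Thickness and information in dynamic matching markets.
\emph{Journal of Political Economy} 128(3), 783--815.

\bibitem[Anderson et~al.(2017)]{Anderson}
R.~Anderson, I.~Ashlagi, D.~Gamarnik and Y.~Kanoria (2017).
Efficient dynamic barter exchange.
\emph{Operations Research} 65(6), 1446--1459.

\bibitem[Ashlagi et~al.(2019)]{ABJM}
I.~Ashlagi, M.~Burq, P.~Jaillet and V.~Manshadi (2019).
On matching and thickness in heterogeneous dynamic markets.
\emph{Operations Research} 67(4), 927--949.

\bibitem[Ashlagi, Nikzad and Strack(2018)]{ANS18}
I.~Ashlagi, A.~Nikzad and P.~Strack (2018).
Matching in dynamic imbalanced markets.
arXiv:1809.06824.

\bibitem[Ashlagi, Nikzad and Strack(2023)]{ANS23}
I.~Ashlagi, A.~Nikzad and P.~Strack (2023).
Matching in dynamic imbalanced markets.
\emph{Review of Economic Studies} 90(3), 1084--1124.

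\bibitem[Collina et~al.(2020)]{Collina}
N.~Collina, N.~Immorlica, K.~Leyton-Brown, B.~Lucier and N.~Newman (2020).
Dynamic weighted matching with heterogeneous arrival and departure rates.
arXiv:2012.00689.

\bibitem[He et~al.(2026)]{HWX}
S.~He, Y.~Wei and J.~Xu (2026).
Longest-queue policies in dynamic matching with abandonments.
arXiv:2611.01431.

\bibitem[Kakimura and Zhu(2021)]{KZ}
N.~Kakimura and D.~Zhu (2021).
Dynamic bipartite matching market with arrivals and departures.
arXiv:2110.10824.

\bibitem[\"Unver(2010)]{Unver}
M.~U. \"Unver (2010).
Dynamic kidney exchange.
\emph{Review of Economic Studies} 77(1), 372--414.

\end{thebibliography}

\end{document}
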